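\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}

\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\bmo}{\mathrm{BMO}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the BMO estimate]{A Short Proof of the BMO Estimate
for Quadratic Partial Sums of Double Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goginava, Gogoladze and Karagulyan on
the $\bmo$ estimate and the almost everywhere exponential summability of
quadratic partial sums of functions in $L\log L(\T^2)$. One exact identity
expresses these sums through one-dimensional conjugate sums. The
one-dimensional estimate, due to Rodin, is proved directly as well.
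\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\mathbb R/2\pi\mathbb Z$. Functions on $\T$ are regarded as periodic
functions on the line. For $g\in L_1(\T)$ put
\[
\|g\|_1=\int_\T|g|,\qquad \widehat g(j)=\frac1{2\pi}\int_\T g(x)e^{-ijx}\,dx,
\]
and write the partial sums of its Fourier series and of the conjugate series as
\[
S_n(x,g)=\sum_{|j|\le n}\widehat g(j)e^{ijx},\qquad
\widetilde S_n(x,g)=\sum_{|j|\le n}(-i\sgn j)\,\widehat g(j)e^{ijx},
\]
where $\sgn0=0$. The study of the strong means
\[
\frac1{m+1}\sum_{n=0}^m|S_n(x,g)-g(x)|^p
\]
goes back to Hardy and Littlewood \cite{HL}. For every integrable $g$ they tend
to zero almost everywhere, as was shown by Marcinkiewicz \cite{Ma} for $p=2$
and by Zygmund for all $p>0$ (see \cite[Chap.~XIII]{Zy}). Oskolkov \cite{Os}
replaced the power by functions of nearly exponential growth, and Rodin
\cite{Ro} reached the exponential.

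\begin{TheoremA}[Rodin]
If $g\in L_1(\T)$ and $A>0$, then at almost every $x$
\[
\frac1{m+1}\sum_{n=0}^m\bigl(e^{A|S_n(x,g)-g(x)|}-1\bigr)\to0
\qquad(m\to\infty).
\]
\end{TheoremA}

No faster growth is admissible, by a theorem of Karagulyan \cite{Ka}. Behind
Theorem A lies a bound for the oscillation of the partial sums with respect to
their index. For $u\in L_1[0,1]$ let $u_I$ be the mean of $u$ over an interval
$I\subset[0,1]$, and let
\[
\|u\|_{\bmo}=\sup_I\frac1{|I|}\int_I|u-u_I|+\Bigl|\int_0^1u\Bigr|.
\]
A numerical sequence $\xi_0,\xi_1,\dots$ is measured by
\[
\bmo[\xi_n]=\sup_{n\ge0}\Bigl\|\sum_{k=0}^n\xi_k\I_{\delta_k^n}\Bigr\|_{\bmo},
\qquad \delta_k^n=\Bigl[\frac k{n+1},\frac{k+1}{n+1}\Bigr],
\]
where $\I_E$ is the indicator of $E$. This quantity is subadditive, and it
equals $|c|$ for the constant sequence $c$.

\begin{TheoremB}[Rodin]
The maps sending $g$ to $\bmo[S_n(\cdot,g)]$ and to
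$\bmo[\widetilde S_n(\cdot,g)]$ are of weak type $(1,1)$ on $\T$.
\end{TheoremB}

In two variables, the quadratic partial sums of $f\in L_1(\T^2)$ are
\[
S_{nn}(x,y,f)=\sum_{|j|,|k|\le n}\widehat f(j,k)e^{i(jx+ky)},
\]
where
\[
\widehat f(j,k)=\frac1{4\pi^2}\iint_{\T^2}f(x,y)e^{-i(jx+ky)}\,dx\,dy.
\]
We write $f\in L\log L(\T^2)$ when $|f|\log^+|f|$ is integrable. The purpose of
this note is to give a simpler proof of the following three results of
Goginava, Gogoladze and Karagulyan \cite{GGK}. The first is the main one.

\begin{theorem}\label{T1}
There is an absolute constant $c$ such that, for all $f\in L\log L(\T^2)$ and
$\lambda>0$,
\[
\bigl|\{(x,y)\in\T^2:\ \bmo[S_{nn}(x,y,f)]>\lambda\}\bigr|
\le\frac c\lambda\Bigl(1+\iint_{\T^2}|f|\log^+|f|\Bigr).
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $f\in L\log L(\T^2)$. At almost every $(x,y)$ we have, for all $A>0$,
\[
\lim_{m\to\infty}\frac1{m+1}\sum_{n=0}^m
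\bigl(e^{A|S_{nn}(x,y,f)-f(x,y)|}-1\bigr)=0.
\]
\end{theorem}

\begin{theorem}\label{T3}
Theorem \ref{T2} remains true when $e^{Au}-1$ is replaced by any increasing
function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0+)=\psi(0)=0$ and
$\limsup_{u\to\infty}u^{-1}\log\psi(u)<\infty$.
\end{theorem}

The proof in \cite{GGK} passes to modified partial sums, estimates the
resulting error, and splits the modified kernel into iterated singular
integrals by means of an identity for tangents. It then quotes Theorem B, and it
obtains Theorem \ref{T2} through Orlicz norms. Karagulyan and Mkoyan \cite{KM}
later used the same kernel decomposition for a different exponential estimate
in any dimension.

Here the decomposition is replaced by the exact formula
\[
S_{nn}(x,y,f)=\widehat f(0,0)-\widetilde S_n(x,g(\cdot,y))
-\widetilde S_n(y,h(x,\cdot)),
\]
in which $g$ and $h$ are integrable and independent of $n$ (Lemma \ref{L1}).
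Together with Theorem B, this gives Theorem \ref{T1} at once. However, we do not
assume Theorem B. The half of it that we need is derived in Lemma \ref{L2} from
Bessel's inequality and the classical maximal inequalities. No Orlicz norms are
used.

The ingredients have the following sources. Cutting the frequency plane along
its diagonals is the device of C.~Fefferman \cite{Fe} for almost everywhere
convergence of polygonal sums; see also Sj\"olin \cite{Sj}. The use of diagonal
conjugate functions to reach a one-dimensional $\bmo$ estimate comes from
\cite{GGK}, and Lemma \ref{L1} is a counterpart, for Fourier coefficients, of the
tangent identity used there. In Lemma \ref{L2}, controlling $N$ partial sums by
integrals of the function over intervals of length about $1/N$ follows
Gabisoniya \cite{Gab} and Rodin \cite{Ro}; see also \cite{GK}. The integral
involving a distance function is that of Marcinkiewicz
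(see \cite[Chap.~IV]{Zy}), and the averaging step is Gallagher's large sieve
argument \cite{Gal}.

\section{Notations and lemmas}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$. For
$t\in\T$, the symbol $|t|$ means the distance from $t$ to $0$ in $\T$. For
$g\in L_1(\T)$ let
\[
Mg(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|g|,\qquad
\widetilde g_\delta(x)=\frac1\pi\int_{\delta<|t|\le\pi}
\frac{g(x-t)}{2\tan(t/2)}\,dt,
\]
and let $\widetilde g^*=\sup_{0<\delta<\pi}|\widetilde g_\delta|$. The conjugate
function $\widetilde g=\lim_{\delta\to0}\widetilde g_\delta$ exists almost
everywhere. We rely on three textbook results.

\smallskip
1) The maximal inequalities (\cite[Chap.~3]{BS}): for $g\in L_1(\T)$ and
$\lambda>0$,
\begin{equation}\label{weak}
|\{Mg>\lambda\}|+|\{\widetilde g^*>\lambda\}|\lesssim\|g\|_1/\lambda .
\end{equation}

2) Zygmund's theorem (\cite[Chap.~VII]{Zy}): if $g\in L\log L(\T)$, then
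\begin{equation}\label{zyg}
\|\widetilde g\|_1\lesssim1+\int_\T|g|\log^+|g|,
\end{equation}
and the Fourier coefficients of $\widetilde g$ are $-i\sgn(j)\,\widehat g(j)$.

\smallskip
3) The John--Nirenberg inequality (\cite[Chap.~VI]{Gar}), needed only for
Theorems \ref{T2} and \ref{T3}: there is an absolute constant $a>0$ such that
\begin{equation}\label{JN}
\int_0^1e^{a|u|}\le2\qquad\text{whenever }\|u\|_{\bmo}\le1 .
\end{equation}

For $f\in L\log L(\T^2)$ consider the conjugate functions along the two
diagonals,
\[
H_\pm f(x,y)=\text{p.v.}\,\frac1\pi\int_\T
\frac{f(x-t,y\mp t)}{2\tan(t/2)}\,dt .
\]
The shear $(x,y)\mapsto(x,y\pm x)$ preserves measure on $\T^2$ and transforms
$e^{i(jx+ky)}$ into $e^{i((j\pm k)x+ky)}$. Moreover, for almost every $y$ the
function $x\mapsto H_\pm f(x,y\pm x)$ is the conjugate of
$x\mapsto f(x,y\pm x)$. Zygmund's theorem and integration in $y$ therefore give
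\begin{gather}
\|f\|_*:=\|f\|_1+\|H_+f\|_1+\|H_-f\|_1
\lesssim1+\iint_{\T^2}|f|\log^+|f|,\label{star}\\
\widehat{H_\pm f}(j,k)=-i\sgn(j\pm k)\,\widehat f(j,k).\label{mult}
\end{gather}

\begin{lemma}\label{L1}
Let $f\in L\log L(\T^2)$, $g=\frac12(H_+f+H_-f)$ and $h=\frac12(H_+f-H_-f)$.
Then, almost everywhere and for all $n\ge0$,
\begin{equation}\label{id}
S_{nn}(x,y,f)=\widehat f(0,0)-\widetilde S_n(x,g(\cdot,y))
-\widetilde S_n(y,h(x,\cdot)).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are integrable on $\T^2$, so it suffices to compare their Fourier
coefficients. Put
\[
w(j,k)=\sgn j\cdot\frac{\sgn(j+k)+\sgn(j-k)}2=
\begin{cases}1,&|j|>|k|,\\ 1/2,&|j|=|k|\ne0,\\ 0,&\text{otherwise.}\end{cases}
\]
By \eqref{mult}, the coefficient of the right side of \eqref{id} at $(j,k)$ is
$\widehat f(j,k)$ times
\[
\I_{\{j=k=0\}}+\I_{\{|j|\le n\}}\,w(j,k)+\I_{\{|k|\le n\}}\,w(k,j).
\]
This number is $1$ if $\max(|j|,|k|)\le n$, and $0$ otherwise.
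\end{proof}

\begin{lemma}\label{L2}
For $g\in L_1(\T)$ and $\lambda>0$,
\[
|\{x\in\T:\ \bmo[\widetilde S_n(x,g)]>\lambda\}|\lesssim\|g\|_1/\lambda .
\]
\end{lemma}

\begin{proof}
We may take $g$ real. The set $F=\{Mg\le\lambda\}$ is closed. If it is empty,
the claim follows from \eqref{weak}. Otherwise let $d(y)$ be the distance from
$y$ to $F$. Enlarging $[y-\delta,y+\delta]$ to an interval centered at a
nearest point of $F$, we see that
\begin{equation}\label{local}
\int_{y-\delta}^{y+\delta}|g|\le2\lambda\,(\delta+d(y))
\qquad\text{for all $y$ and all }\delta>0 .
\end{equation}
Define
\[
J(x)=\int_\T\frac{d(x-t)\,|g(x-t)|}{|t|^2}\,dt .
\]
If $x\in F$ and $y=x-t$, then $|t|\ge d(y)$. Hence
\[
\int_FJ(x)\,dx\le\int_\T|g(y)|\int_{|t|\ge d(y)}\frac{d(y)}{|t|^2}\,dt\,dy
\le2\|g\|_1 .
\]
By this and \eqref{weak}, the inequalities
\begin{equation}\label{good}
Mg(x)\le\lambda,\qquad J(x)\le\lambda,\qquad\widetilde g^*(x)\le\lambda
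\end{equation}
hold outside a set of measure $\lesssim\|g\|_1/\lambda$. Fix $x$ satisfying
\eqref{good} and put $\xi_n=\widetilde S_n(x,g)$. After rescaling $\lambda$, the
lemma will follow from the bound $\bmo[\xi_n]\lesssim\lambda$.

We have $\xi_n=\frac1\pi\int_\T g(x-t)\widetilde D_n(t)\,dt$, where
\[
\widetilde D_n(t)=\sum_{j=1}^n\sin jt
=\frac1{2\tan(t/2)}-\im\frac{e^{i(n+1)t}}{1-e^{it}} .
\]
Given integers $m\ge0$ and $N\ge1$, set $\delta=1/N$ and
\begin{align*}
c_{m,N}&=\widetilde g_\delta(x)
+\frac1\pi\int_{|t|\le\delta}g(x-t)\widetilde D_m(t)\,dt,\\
\varphi(t)&=g(x-t)\,\frac{e^{i(m+1)t}}{1-e^{it}}\,\I_{\{|t|>\delta\}} .
\end{align*}
Splitting the integral for $\xi_{m+k}$ at $|t|=\delta$ gives
\[
\xi_{m+k}-c_{m,N}=\frac1\pi\int_{|t|\le\delta}g(x-t)
\bigl(\widetilde D_{m+k}(t)-\widetilde D_m(t)\bigr)dt
-2\im\widehat\varphi(-k).
\]
For $0\le k<N$ we have $|\widetilde D_{m+k}-\widetilde D_m|\le N$. Since
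$Mg(x)\le\lambda$, it follows that
\begin{equation}\label{split}
|\xi_{m+k}-c_{m,N}|\le\lambda+2|\widehat\varphi(-k)| .
\end{equation}

The function $\Phi(u)=\int_{u-\delta/2}^{u+\delta/2}\varphi$ is bounded and has
the coefficients
$\widehat\Phi(k)=\widehat\varphi(k)\int_{-\delta/2}^{\delta/2}\cos kt\,dt$. For
$|k|<N$ the last integral is at least $\delta/2$. Bessel's inequality now yields
\[
\frac1N\sum_{|k|<N}|\widehat\varphi(k)|^2\lesssim\frac1\delta\int_\T|\Phi|^2
\le\iint_{|t-s|\le\delta}|\varphi(t)|\,|\varphi(s)|\,ds\,dt .
\]
In the second step we expanded the square: the points $u$ within $\delta/2$ of
both $t$ and $s$ form a set of measure at most $\delta$, which is empty unless
$|t-s|\le\delta$.

Where the last integrand is nonzero, $|t|\le|s|+\delta\le2|s|$, so this
integrand is $\lesssim|g(x-t)g(x-s)|/|t|^2$. We integrate in $s$ using
\eqref{local} and obtain
\begin{equation}\label{square}
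\frac1N\sum_{|k|<N}|\widehat\varphi(k)|^2\lesssim
\lambda\int_{\delta<|t|\le\pi}
\frac{\bigl(\delta+d(x-t)\bigr)|g(x-t)|}{|t|^2}\,dt\le9\lambda^2 .
\end{equation}
Indeed, the part of the integral containing $d$ is at most $J(x)\le\lambda$. In
the part containing $\delta$, the range $2^l\delta<|t|\le2^{l+1}\delta$
contributes at most $4\cdot2^{-l}Mg(x)$, and the sum over $l\ge0$ is at most
$8\lambda$. From \eqref{split}, \eqref{square} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{block}
\frac1N\sum_{k=0}^{N-1}|\xi_{m+k}-c_{m,N}|\lesssim\lambda
\qquad(m\ge0,\ N\ge1).
\end{equation}

Finally, let $u=\sum_{k=0}^n\xi_k\I_{\delta_k^n}$. Since $\widetilde D_0=0$, we
have $|c_{0,n+1}|\le\widetilde g^*(x)\le\lambda$, and \eqref{block} gives
$|\int_0^1u|\lesssim\lambda$. Suppose that the interior of an interval
$I\subset[0,1]$ meets exactly the cells $\delta_m^n,\dots,\delta_{m+N-1}^n$.
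Each of them covers at most $3|I|/N$ of $I$. This is obvious for $N\le3$, while
for $N>3$ the interval contains $N-2\ge N/3$ whole cells. Thus
\[
\frac1{|I|}\int_I|u-u_I|\le\frac2{|I|}\int_I|u-c_{m,N}|
\le\frac6N\sum_{k=0}^{N-1}|\xi_{m+k}-c_{m,N}|\lesssim\lambda .
\]
Hence $\bmo[\xi_n]\lesssim\lambda$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L1}, almost everywhere
\[
\bmo[S_{nn}(x,y,f)]\le|\widehat f(0,0)|+\bmo[\widetilde S_n(x,g(\cdot,y))]
+\bmo[\widetilde S_n(y,h(x,\cdot))].
\]
Apply Chebyshev's inequality to the constant term. Apply Lemma \ref{L2} to
$g(\cdot,y)$ and integrate in $y$, then apply it to $h(x,\cdot)$ and integrate
in $x$. The result is
\begin{equation}\label{main}
|\{\bmo[S_{nn}(x,y,f)]>\lambda\}|
\lesssim\frac{\|f\|_1+\|g\|_1+\|h\|_1}\lambda\le\frac{\|f\|_*}\lambda ,
\end{equation}
and \eqref{star} completes the proof.
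\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\sigma_Nf$ be the convolution of $f$ with the product of two Fej\'er
kernels of order $N$, and let $r_N=f-\sigma_Nf$. By \eqref{mult},
$H_\pm r_N=H_\pm f-\sigma_NH_\pm f$. Fej\'er means of an integrable function
converge to it in $L_1$, so $\|r_N\|_*\to0$. Put
\[
\eta_{n,N}=S_{nn}(x,y,r_N)-r_N(x,y),\qquad B_N=\bmo[\eta_{n,N}],
\]
the oscillation being taken in $n$. Since
$B_N\le\bmo[S_{nn}(x,y,r_N)]+|r_N(x,y)|$, inequality \eqref{main} shows that
$B_N\to0$ in measure. A subsequence therefore tends to zero almost everywhere.
Fix a point $(x,y)$ at which it does.

Given $A>0$ and $0<\varepsilon<1$, choose $N$ with $AB_N\le a\varepsilon$. For
every $m$, the function
\[
u=\frac A{a\varepsilon}\sum_{n=0}^m\eta_{n,N}\I_{\delta_n^m}
\]
satisfies $\|u\|_{\bmo}\le1$. By convexity and \eqref{JN},
\[
\frac1{m+1}\sum_{n=0}^m\bigl(e^{A|\eta_{n,N}|}-1\bigr)
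=\int_0^1\bigl(e^{\varepsilon a|u|}-1\bigr)
\le\varepsilon\int_0^1\bigl(e^{a|u|}-1\bigr)\le\varepsilon .
\]
For $n\ge N$ we have $\eta_{n,N}=S_{nn}(x,y,f)-f(x,y)$, and finitely many terms
do not affect the upper limit of arithmetic means. The means in Theorem \ref{T2}
thus have upper limit at most $\varepsilon$, for every $\varepsilon\in(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given $\varepsilon>0$, choose $u_0>0$ with $\psi(u_0)\le\varepsilon$. By
monotonicity and the growth condition, $\psi(u)\le e^{Au}-1$ on $[u_0,\infty)$
once $A$ is large enough. Then $\psi(u)\le\varepsilon+(e^{Au}-1)$ for all
$u\ge0$. Apply Theorem \ref{T2} and let $\varepsilon\to0$.
\end{proof}

\end{document}
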